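\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\inr}[1]{\langle #1\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}
\numberwithin{equation}{section}

\newenvironment{proof}{\noindent{\bf Proof.}\ \ }
{\nolinebreak\hfill\rule{2mm}{2mm}\par\medbreak}

\title{Uniform uncertainty principle for subgaussian ensembles via
lattice points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

In \cite{MPT} Mendelson, Pajor and Tomczak-Jaegermann showed that a
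subgaussian matrix is almost isometric on the unit vectors in twice
the convex hull of a small subset of the Euclidean ball. They deduced
the {\em uniform uncertainty principle} of Candes and Tao \cite{CT},
now usually called the restricted isometry property, with arbitrary
accuracy. These two assertions form the main theorem of their paper
(Theorem~2.4 in the arXiv version, whose numbering we follow). Its
proof depends on a generic chaining estimate from \cite{MPT2}.

For sparse vectors there are elementary arguments, found in
\cite[Section~3]{MPT} and \cite{BDDW}. The shortest version known to
us (see \cite{V} or \cite[Chapter~9]{FR}) goes as follows. One fixes a
support, takes a net of the corresponding sphere and bounds its size
by comparing volumes. One applies Bernstein's inequality on the net,
and returns to the sphere by absorbing an error term which involves
the unknown operator norm. Finally, one sums over the supports and
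solves the resulting inequality for the sparsity. Zhivotovskiy
\cite[Section~2.1]{Z} showed that, for a single submatrix, the net may
be replaced by the variational formula for relative entropy.

In this note we prove both assertions from first principles, with the
same dependence on all parameters and with explicit constants. The
proof is a single union bound, over pairs of points of the set
$$
\Lambda_m=B_2^n\cap \frac{1}{2\sqrt m}\,\Z^n .
$$
A sparse unit vector is in $2\conv\Lambda_m$ because a box is the
convex hull of its vertices, and $\Lambda_m$ is counted by a geometric
series. Since this representation is exact, there is no error to
absorb. No chaining, covering numbers, volumes or entropy are used,
the supports are never enumerated, and the count gives the admissible
sparsity directly. The one tail estimate we need is proved in a few
lines.

The ingredients have a history. Bounding a bilinear form on a ball
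through convex combinations of grid points is a device of Feige and
Ofek \cite{FO}, who used it for the eigenvalues of random graphs; see
\cite{L} for rounding to a lattice in the study of singular values.
The passage from a set to its convex hull by bilinearity appears, in
settings close to ours, in \cite{LW} and \cite[Section~3.1]{IR}.
Counting lattice points by a generating function is classical
\cite{MO}, and Lemma~\ref{pair} is the usual exponential moment
argument. What we add, and have not found elsewhere, is the
observation that one grid in $\R^n$, with mesh determined by the
sparsity rather than the dimension, serves all supports at once and
reduces the whole theorem to these steps.

\bigskip

We write $|x|$ and $\|x\|_1$ for the Euclidean and $\ell_1$ norms of
$x\in\R^n$, $B_2^n$ and $B_1^n$ for their unit balls, and $S^{n-1}$
for the Euclidean unit sphere. The set of indices of the non-zero
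coordinates of $x$ is $\supp x$. If $\Lambda$ is a finite set, then
$|\Lambda|$ is its cardinality and $\conv\Lambda$ its convex hull.
Logarithms are natural, and $1\le k\le n$ throughout.

\begin{Definition}
Let $0<\theta<1$ and $\lambda>1$. A $k\times n$ matrix $\Gamma$ has
the property $uup(\theta,\lambda)$ if
$$
(1-\theta)|x|^2\le \frac{|\Gamma x|^2}{k}\le(1+\theta)|x|^2
\qquad\mbox{whenever } |\supp x|\le k/\lambda .
$$
\end{Definition}

The problem of Candes, Romberg and Tao settled in \cite{MPT} can be
put as follows.

\begin{Question}\label{question}
Given $0<\theta<1$, is there $c_\theta$ such that a $k\times n$ matrix
of independent random signs has, with high probability, the property
$uup(\theta,\lambda)$ for $\lambda=c_\theta\log(c_\theta n/k)$?
\end{Question}

Section~\ref{main} contains the entire proof of the main theorem, and
with it the answer. Section~\ref{further}, on which that proof does
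not depend, obtains the two applications in \cite[Section~3]{MPT} from
the same set $\Lambda_m$. The general estimate of \cite{MPT2} in terms
of Gaussian width is neither used nor reproved.

\section{Subgaussian matrices and lattice points of the ball}
\label{main}

Let $X$ be an isotropic $\psi_2$ random vector in $\R^n$ with constant
$\alpha$. This means that
\begin{equation}\label{psi2}
\E\inr{X,u}^2=|u|^2
\quad\mbox{and}\quad
\E\exp\bigl(\inr{X,u}^2/\alpha^2\bigr)\le 2
\qquad\mbox{for all } u\in B_2^n .
\end{equation}
The coordinates of $X$ need not be independent. Taking $|u|=1$ and
using $e^y\ge 1+y$ shows that $\alpha\ge1$. For Gaussian and Bernoulli
vectors $\alpha$ is an absolute constant.

Let $\Gamma$ be the $k\times n$ matrix whose rows $X_1,\dots,X_k$ are
independent copies of $X$. We measure its distortion by the bilinear
form
$$
D(u,v)=\frac{\inr{\Gamma u,\Gamma v}}{k}-\inr{u,v}
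=\frac1k\sum_{i=1}^k\inr{X_i,u}\inr{X_i,v}-\inr{u,v}.
$$

\begin{Lemma}\label{pair}
If $u,v\in B_2^n$ and $0<s\le1$, then
$$
\Pp\bigl(|D(u,v)|>2\alpha^2s\bigr)\le 2e^{-ks^2}.
$$
\end{Lemma}

\begin{proof}
Put $Y=\inr{X,u}\inr{X,v}/\alpha^2$. By isotropy,
$\E Y=\inr{u,v}/\alpha^2$. Since
$|Y|\le(\inr{X,u}^2+\inr{X,v}^2)/(2\alpha^2)$, convexity and
(\ref{psi2}) give $\E e^{|Y|}\le2$. Comparing power series,
$e^{sY}\le 1+sY+s^2(e^{|Y|}-1)$, so that
$$
\E e^{sY}\le 1+s\,\E Y+s^2\le e^{s\E Y+s^2}.
$$
By independence, $\E\exp(skD(u,v)/\alpha^2)\le e^{ks^2}$. Markov's
inequality yields $\Pp(D(u,v)>2\alpha^2s)\le e^{-ks^2}$, and replacing
$v$ by $-v$ gives the other tail.
\end{proof}

We turn to the geometry. For a real number $m\ge1$ let
$$
U_m=\{x\in S^{n-1}:|\supp x|\le m\},
\qquad
\Lambda_m=\Bigl\{\frac{z}{2\sqrt m}: z\in\Z^n,\ |z|^2\le 4m\Bigr\}.
$$
The set $\Lambda_m$ lies in $B_2^n$ and has at least five points,
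coming from $z=0$, $\pm e_1$, $\pm2e_1$, where $e_1=(1,0,\dots,0)$.

\begin{Lemma}\label{lattice}
We have $U_m\subset 2\conv\Lambda_m$, and
$|\Lambda_m|\le t^{-4m}e^{4tn}$ for every $0<t\le1/2$.
\end{Lemma}

\begin{proof}
Let $x\in U_m$ and $y=\sqrt m\,x$. Then $y$ is a convex combination of
the vertices of the box
$\prod_{j=1}^n[\lfloor y_j\rfloor,\lceil y_j\rceil]$. A vertex $z$
differs from $y$ in at most $m$ coordinates, and by less than $1$ in
each, so $|z|\le|y|+\sqrt m=2\sqrt m$. Hence
$y\in2\sqrt m\conv\Lambda_m$, which is the inclusion. For the
cardinality,
$$
t^{4m}|\Lambda_m|\le\sum_{z\in\Z^n}t^{|z|^2}
=\Bigl(\sum_{j\in\Z}t^{j^2}\Bigr)^n
\le\Bigl(1+\frac{2t}{1-t}\Bigr)^n\le e^{4tn}.
$$
\end{proof}

We can now state the main theorem of \cite{MPT}.

\begin{Theorem}\label{theorem}
Let $0<\theta<1$, let $X$ and $\Gamma$ be as above, and set
$a=2^{-11}\theta^2/\alpha^4$.
\begin{description}
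\item{(i)} Suppose that $T\subset S^{n-1}\cap2\conv\Lambda$, where
$\Lambda\subset B_2^n$ and $\max\{2,|\Lambda|\}\le e^{8ak}$. Then,
with probability at least $1-e^{-8ak}$,
\begin{equation}\label{two-sided}
1-\theta\le\frac{|\Gamma x|^2}{k}\le1+\theta
\qquad\mbox{for all } x\in T .
\end{equation}
\item{(ii)} The same conclusion holds for $T=U_m$ if
\begin{equation}\label{sparsity}
1\le m\le\frac{ak}{\log(n/ak)} .
\end{equation}
In particular, with probability at least $1-e^{-8ak}$, $\Gamma$ has
the property $uup(\theta,\lambda)$ for $\lambda=a^{-1}\log(n/ak)$.
\end{description}
\end{Theorem}

In the notation of \cite[Theorem~2.4]{MPT}, the constants are
$c_1=\bar c=2^{-8}$, $c_2=2^{-11}$, $C_1=2^{11}$ and $a'=a$.
Question~\ref{question} is answered with $c_\theta=1/a$.

\medskip

\begin{proof}
(i) Lemma~\ref{pair} with $s=\theta/(8\alpha^2)$ gives
\begin{equation}\label{one-pair}
\Pp\bigl(|D(u,v)|>\theta/4\bigr)\le2e^{-32ak}
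\qquad\mbox{for } u,v\in B_2^n .
\end{equation}
Thus, outside an event of probability at most
$2|\Lambda|^2e^{-32ak}\le e^{-8ak}$, we have $|D(u,v)|\le\theta/4$ for
all $u,v\in\Lambda$. Write $x\in T$ as $x=2\sum_{u\in\Lambda}p_uu$
with $p_u\ge0$ and $\sum p_u=1$. Then
$$
\Bigl|\frac{|\Gamma x|^2}{k}-1\Bigr|=|D(x,x)|
\le4\sum_{u,v\in\Lambda}p_up_v|D(u,v)|\le\theta .
$$

(ii) By Lemma~\ref{lattice} with $t=ak/n\le1/2$, and by
(\ref{sparsity}),
\begin{equation}\label{count}
\log|\Lambda_m|\le4m\log(n/ak)+4ak\le8ak .
\end{equation}
So (i) applies to $T=U_m$ and $\Lambda=\Lambda_m$. For the last
assertion take $m=k/\lambda$; if this is less than $1$, there is
nothing to prove.
\end{proof}

\begin{Remark}
{\rm The hypothesis in \cite{MPT} is written with $|\Lambda|$ in place
of $\max\{2,|\Lambda|\}$. This makes a difference only when $\Lambda$
is a single point and $e^{8ak}<2$, and that degenerate case has to be
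excluded. Indeed, for $k=1$, $n=2$, Bernoulli entries,
$x=(1,1)/\sqrt2$ and $\Lambda=\{x/2\}$, one has
$|\Gamma x|^2\in\{0,2\}$, so (\ref{two-sided}) never holds for
$T=\{x\}$.}
\end{Remark}

\section{Further uses of the lattice}
\label{further}

\subsection{Matrices with a concentration property}

The distribution of $\Gamma$ entered the proof of
Theorem~\ref{theorem} only through (\ref{one-pair}). By polarization,
concentration of $|\Gamma x|^2$ for each fixed $x$ is therefore
enough. This gives \cite[Corollary~3.3]{MPT}, with $\theta^2$ in place
of $\theta^3$ inside the logarithm. That improvement is known; see
\cite[Chapter~9]{FR}.

\begin{Corollary}
Let $0<c_0\le1$ and let $\Gamma$ be any random $k\times n$ matrix such
that
$$
\Pp\Bigl(\Bigl|\frac{|\Gamma x|^2}{k}-|x|^2\Bigr|>t|x|^2\Bigr)
\le2e^{-c_0t^2k}
\qquad\mbox{for all } x\in\R^n,\ 0<t\le1 .
$$
Let $0<\theta<1$ and $a=2^{-9}c_0\theta^2$. Then, with probability at
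least $1-e^{-8ak}$, $\Gamma$ has the property $uup(\theta,\lambda)$
for $\lambda=a^{-1}\log(n/ak)$.
\end{Corollary}

\begin{proof}
For $u,v\in B_2^n$ put $w_\pm=(u\pm v)/2$. Then
$$
D(u,v)=D(w_+,w_+)-D(w_-,w_-),\qquad |w_+|^2+|w_-|^2\le1 .
$$
The hypothesis with $t=\theta/4$ gives (\ref{one-pair}) with $4$ in
place of $2$. We may assume that $m=k/\lambda\ge1$. Then
$4\le|\Lambda_m|\le e^{8ak}$ as in (\ref{count}), so
$4|\Lambda_m|^2e^{-32ak}\le e^{-8ak}$, and the proof of
Theorem~\ref{theorem} applies.
\end{proof}

\subsection{Approximate reconstruction}

We return to the subgaussian matrices of Section~\ref{main}. Two
signals with the same measurements differ by an element of
$\ker\Gamma$, so reconstruction errors are governed by the size of the
sections of the signal class by this kernel. We consider the classes
$B_1^n$ and, for $0<p<1$,
$$
B_{p,\infty}^n=\{x\in\R^n: x_j^*\le j^{-1/p}\mbox{ for all } j\},
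$$
where $x_1^*\ge\dots\ge x_n^*$ are the absolute values of the
coordinates of $x$.

No new finite set is needed. It suffices to round the partial sums of
a vector instead of its coordinates, as in systematic sampling
\cite{M}.

\begin{Lemma}\label{ell1}
If $m$ is a positive integer, then
$\sqrt m\,B_1^n\cap B_2^n\subset2\conv\Lambda_m$.
\end{Lemma}

\begin{proof}
Let $x\in\sqrt m\,B_1^n\cap B_2^n$. Since $\Lambda_m$ is invariant
under changes of sign, we may assume that all $x_j\ge0$. Put
$y=\sqrt m\,x$, $S_0=0$ and $S_j=y_1+\dots+y_j$, so that $S_n\le m$.
With $\xi$ uniform on $[0,1)$, define
$$
z_j=\lfloor S_j+\xi\rfloor-\lfloor S_{j-1}+\xi\rfloor ,
\qquad 1\le j\le n .
$$
Since $\E\lfloor S_j+\xi\rfloor=S_j$, we have $\E z=y$. The $z_j$ are
non-negative integers with sum $\lfloor S_n+\xi\rfloor\le m$, so
$|\supp z|\le m$. Also $|z_j-y_j|<1$, and the triangle inequality on
$\supp z$ gives $|z|\le|y|+\sqrt m\le2\sqrt m$. Thus
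$y\in2\sqrt m\conv\Lambda_m$.
\end{proof}

\begin{Corollary}
Let $a=2^{-13}/\alpha^4$ and let $m$ be a positive integer with
$4m\le ak/\log(n/ak)$. With probability at least $1-e^{-8ak}$, for all
$0<p<1$,
$$
\sup_{x\in\ker\Gamma\cap B_1^n}|x|\le\frac1{2\sqrt m},
\qquad
\sup_{x\in\ker\Gamma\cap B_{p,\infty}^n}|x|
\le\frac{p}{1-p}\,m^{1/2-1/p}.
$$
\end{Corollary}

\begin{proof}
By Lemma~\ref{ell1} and (\ref{count}), Theorem~\ref{theorem}(i)
applies with $\theta=1/2$, $\Lambda=\Lambda_{4m}$ and
$T=2\sqrt m\,B_1^n\cap S^{n-1}$. When (\ref{two-sided}) holds,
$\ker\Gamma$ misses $T$. Hence $2\sqrt m\,|x|\le\|x\|_1$ for all
$x\in\ker\Gamma$, which gives the first bound. If moreover
$x\in B_{p,\infty}^n$, then
$$
2\sqrt m\,|x|\le\|x\|_1\le\sqrt m\,|x|+\sum_{j>m}j^{-1/p}
\le\sqrt m\,|x|+\frac{p}{1-p}\,m^{1-1/p},
$$
which gives the second.
\end{proof}

For the largest admissible $m$ these bounds have order
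$(\log(Cn/k)/k)^{1/p-1/2}$, where $C$ depends only on $\alpha$ and
$p=1$ corresponds to $B_1^n$. This is the rate in
\cite[Corollary~3.9]{MPT}.

\end{document}
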